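# Quasi-isometric center action in dimension 3 without recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the partially hyperbolic diffeomorphisms of closed 3-manifolds that act quasi-isometrically on a center foliation, with no recurrence hypothesis. The main step applies to every partially hyperbolic diffeomorphism: if the fundamental group is not virtually solvable, then center-stable and center-unstable leaves are Gromov hyperbolic. Espitia, Martinchich and Potrie conjectured this.

## 1. Introduction

Let f be a partially hyperbolic diffeomorphism of a closed connected 3-manifold M, with splitting E^s⊕E^c⊕E^u. It *acts quasi-isometrically* on an invariant center foliation W^c if there are r, R > 0 such that fⁿ(W^c_r(x)) ⊂ W^c_R(fⁿx) for all x ∈ M and n ∈ ℤ.

We call f:

- *orientable* if the three bundles have orientations preserved by f, which can always be arranged by a finite cover and an iterate;
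- a *skew-product* if it preserves a center foliation by circles of bounded length;
- a *discretized Anosov flow* if f(x) = φ_{τ(x)}(x) for a topological Anosov flow φ and a continuous τ > 0;
- a *collapsed Anosov flow* [BFP] if f∘p = p∘β, where β is a self orbit equivalence of a topological Anosov flow, and p is homotopic to the identity and sends orbits to curves tangent to E^c.

### Previous results

Extending Bonatti–Zhang [BZ], Espitia, Martinchich and Potrie [EMP] proved the following. If f acts quasi-isometrically on W^c, and f is chain-recurrent or W^c has a dense leaf, then f is a skew-product or has an iterate that is a discretized Anosov flow. Feng [Fe] independently treated non-wandering f.

Without recurrence this fails, by the examples of Bonatti–Parwani–Potrie [BPP], studied further by Zhang [Z]. In [EMP, §3.2] the authors ask what holds in general, and conjecture Theorem B below for dynamically coherent f.

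Fenley and Potrie proved Gromov hyperbolicity of leaves for minimal foliations [FP1]. They later proved that every chain-recurrent f is a collapsed Anosov flow when π₁(M) has exponential growth [FP3]. Without recurrence, Hammerlindl and Potrie [HP] proved horizontality of the invariant foliations on Seifert manifolds with hyperbolic base.

### New results

**Theorem A.** *Suppose f acts quasi-isometrically on a center foliation W^c. Then one of the following holds.*

1. *f is a skew-product.*
2. *W^c is the orbit foliation of a topological Anosov flow φ on M. Moreover, some iterate f^k preserves every weak stable leaf and every weak unstable leaf, and there is a continuous function τ on the non-wandering set of φ such that*

$$f^k(x)=\varphi_{\tau(x)}(x)\qquad\text{for all }x\in NW(\varphi).$$

This contains the theorem of [EMP] (see §6). One cannot replace NW(φ) by M: in the examples of [BPP], no iterate fixes all center leaves.

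The next theorem assumes neither quasi-isometry nor dynamical coherence.

**Theorem B.** *Let f be orientable and π₁(M) not virtually solvable. Then the foliations approximating invariant center-stable and center-unstable branching foliations of f have no transverse invariant measure. In particular, their leaves in the universal cover are uniformly Gromov hyperbolic.*

The proof also supplies what is needed to remove recurrence from [FP3].

**Theorem C.** *If f is orientable and π₁(M) is not virtually solvable, then f is a collapsed Anosov flow.*

The latest version of [FP3] announces forthcoming work of Fenley, Hammerlindl and Potrie that obtains Theorem C by a different route, bypassing the hypothesis of Gromov hyperbolicity. I know of no available proof, but I claim no priority for that statement. The description of f^k in Theorem A is not part of the announcement. Only Theorem C depends on the preprint [FP3].

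The proofs use the length-versus-volume principle of [BBI]. They also use the periodicity of complementary regions and the study of center curves in cylinders, as in [BW, HP]. Section 6 adapts a rectangle argument of Barthelmé and Gogolev [EMP, Appendix].

## 2. Background and the main proposition

Until the end of §5, f is orientable and Γ = π₁(M) is not virtually solvable. Choose a metric in which Df|E^s and Df⁻¹|E^u have norm at most λ < 1.

By [BI] there are invariant branching foliations tangent to E^{cs} and E^{cu}, approximated by true foliations. They have no compact leaves [RRU]. We work in the universal cover M̃. The word *leaf*, unqualified, means a lifted center-stable leaf, and u(x) is the unstable leaf through x. We use the following standard facts; see [BI], [BFFP, §3] and [BFP, §3].

**(B1)** M̃ ≅ ℝ³. Leaves are properly embedded planes, saturated by stable leaves, and distinct leaves are distinct sets. A leaf meets each unstable leaf at most once. Its stabilizer in Γ is a free group.

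**(B2)** The leaf space 𝓛 is an oriented, simply connected, possibly non-Hausdorff 1-manifold, equivariantly homeomorphic to that of the approximating foliation. We write L < N if a positively oriented interval joins L to N.

The leaves meeting u(x) form an open interval, which N ↦ N∩u(x) maps monotonically onto u(x). The point N∩u(x) is defined on an open set of pairs (x,N) and depends continuously on the pair. If xₙ ∈ Nₙ and xₙ → x, then a subsequence of Nₙ converges to a leaf through x.

**(B3)** A stable or unstable leaf meets any unit ball of M̃ in a set of uniformly bounded length.

**(B4)** The *center leaves* in L are the components of its intersections with center-unstable leaves. They are properly embedded lines tangent to E^c. They cover L, do not cross one another, and form a family closed under limits.

**(B5)** The unstable saturation of a curve tangent to E^c is a C¹ surface tangent to E^{cu} [BI, Proposition 3.1].

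**(B6)** The action of Γ on 𝓛 has finitely many minimal sets, and a proper one is locally a Cantor set [HH].

There are no closed stable leaves. So, by Poincaré–Bendixson, no stable ray is relatively compact in a cylinder N/⟨γ⟩, where 1 ≠ γ ∈ Stab(N).

A closed invariant set Λ ⊂ 𝓛 has *trivial holonomy* if each γ ∈ Γ fixing a leaf of Λ fixes all nearby leaves of Λ.

**Proposition 2.1.** *Let Λ ≠ 𝓛 be a minimal set whose leaves have abelian stabilizers. Then:*

*(a) some L ∈ Λ contains a center leaf invariant under a nontrivial element of Stab(L);*

*(b) Λ does not have trivial holonomy.*

We prove this in §§3–5. By (B6), after passing to an iterate, the lifts of f preserve Λ.

## 3. The gap above a boundary leaf

For leaves L ≤ N and x ∈ L, let d_N(x) be the length of the unstable arc from x to N, with d_N(x) = ∞ if u(x) misses N. By (B1) and (B2), the function d_N: L → [0,∞] is continuous. It is nondecreasing in N, and it is not identically zero when N ≠ L.

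Call L ∈ Λ a *boundary leaf* if it is isolated from above in Λ. For such L put

$$g_L(x)=\inf\{d_N(x): N\in\Lambda,\ N>L\}.$$

Where g_L is finite, there is a lowest leaf ν(x) > L of Λ meeting u(x), and ν is locally constant.

The function g_L: L → [0,∞] is continuous. Indeed, if xₙ → x with g_L(xₙ) bounded, then some of the leaves ν(xₙ) pass near a point of u(x). They therefore meet u(x), so g_L(x) < ∞.

The set {g_L = 0} is saturated by stable leaves, since it is a union of intersections of L with other leaves.

**Lemma 3.1.** *There are a boundary leaf L and a lift F of a positive iterate of f with the following properties, where g = g_L.*

- *F(L) = L, Stab(L) = ⟨h⟩ ≅ ℤ, and Fh = hF.*
- *F preserves each end of the cylinder L/⟨h⟩.*
- *g ≢ 0, and {g ≥ a} is compact modulo h for every a > 0.*

*Proof.* By (B6), some boundary leaf has g_L finite somewhere. If g_L ≡ 0, then ν is constant and L ⊂ ν(x), which is impossible.

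Fix a > 0. Suppose g_L(x) ≥ a and g_{L'}(x') ≥ a, with x and x' sufficiently close in terms of a. Then L and L' are comparable. If L < L', then g_L(x) ≤ d_{L'}(x) < a, and L' < L is excluded in the same way. Hence L = L'.

Since M is compact, two things follow. Only finitely many Γ-orbits of boundary leaves have g_L ≥ a somewhere. Also, {g_L ≥ a} is compact modulo Stab(L).

A lift of f multiplies the values of these functions by at least λ⁻¹. So some lift F of a positive iterate preserves our leaf L, and g∘F ≥ λ⁻¹g. Thus g is unbounded. By cocompactness and continuity, g(x) = ∞ for some x.

Suppose Stab(L) is trivial. Take a disc Δ ⊂ L containing {g ≥ 1} in its interior. On ∂Δ the leaf ν is constant, say equal to N. The disc Δ, the unstable arcs from ∂Δ to N, and a disc in N form a singular 2-sphere. The properly embedded line u(x) meets this sphere exactly once, transversally. This is impossible in ℝ³.

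So Stab(L) is infinite cyclic. Since F normalizes it, a power of F has all the required properties. ∎

Fix L, F and h. Let U be the open union of the unstable leaves meeting L. For y ∈ U let π(y) = u(y)∩L, and let ρ(y) be the signed unstable distance from π(y) to y. We say that y lies *over* π(y).

The map (π,ρ): U → L×ℝ is a homeomorphism, and the sets {|ρ| ≤ a} are closed in M̃. Define the *gap*

$$G=\{y\in U: 0\le\rho(y)\le g(\pi y)\}.$$

It is invariant under F and h, and both commute with π. There is b > 1 such that λ⁻¹ρ ≤ ρ∘F ≤ bρ on G.

Choose a compact set K₀ such that K := {g ≥ 1} = ⋃ₖ hᵏK₀. Put

$$D=G\cap\{1\le\rho\le b\},\qquad D_0=D\cap\pi^{-1}(K_0).$$

Then D₀ is compact and D = ⋃ₖ hᵏD₀.

A *gap leaf* is a leaf N ≥ L such that the open interval (L,N) misses Λ. The set G is the union of the sets N∩U over all gap leaves N. In particular, a stable arc in U that meets G lies in G.

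Near either end of L/⟨h⟩ we have g < 1, so ν is constant there. Its value L⁺ is a gap leaf fixed by F and h. Thus F and h act on the compact interval [L,L⁺].

We record three observations.

**(O1)** *Let N be a gap leaf and let H ⊂ L be connected. If d_N < 1 on H∩K and at some point of H, then d_N < 1 on H.*

Indeed, d_N ≤ g wherever d_N is finite. So on H the continuous function d_N takes values in [0,1)∪{∞}.

**(O2)** *Let A be compact. If the forward orbit of z ∈ A stays in ⋃ₖ hᵏA, then Fⁿz ∈ hᵏA for some |k| ≤ cn, where c depends only on A.*

Indeed, F commutes with h, and F(A) meets only finitely many of the sets hᵏA.

**(O3)** *Let H ⊂ L be a closed half-plane bounded by a properly embedded line tangent to E^c. Orient E^s so that it points into H along ∂H. Then a positive stable arc in U that starts over H stays over H. The same holds for each hᵏH.*

Indeed, by (B5), π⁻¹(∂H) is a connected C¹ surface transverse to E^s, and it separates U.

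## 4. A closed center leaf

Given an orientation of E^s, write R_y for the positive stable ray from y. The first lemma says that a whole unstable arc of such rays cannot be trapped near L.

**Lemma 4.1.** *For either orientation of E^s, there is no nontrivial compact unstable arc J with a constant c such that, for all y ∈ J and j ≥ 0,*

$$R_y\subset G\cap\{0<\rho<1\},\qquad F^jR_y\cap D\subset\bigcup_{|k|\le c(j+1)}h^kD_0. \tag{1}$$

*Proof.* Suppose J exists. By (B3), the set FʲR_y∩D has length at most C(j+1).

Fix m ≥ 0, and take n so large that ρ > 1 on F^{n−m}J. Follow FⁿR_y until the first point z with ρ(F^{−m}z) = 1. Every earlier point w satisfies ρ(F^{−m}w) > 1 > ρ(F^{−n}w). Hence w ∈ FⁱD for some i with m ≤ i < n.

The set FⁿR_y∩FⁱD = Fⁱ(F^{n−i}R_y∩D) has length at most Cλⁱ(n+1). Summing over i shows that z exists and that

$$\operatorname{dist}(F^ny,z)\le C'\lambda^m(n+1),$$

where C' is independent of m, n and y. By (1), z ∈ hᵏFᵐD₀ for some |k| ≤ c(n+1).

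So FⁿJ is covered by O(n) balls of radius C'λᵐ(n+1) + diam(FᵐD₀). There is v > 0 such that any ball of radius r in M̃ is covered by O(e^{vr}) unit balls. By (B3),

$$\lambda^{-n}\operatorname{length}(J)\le\operatorname{length}(F^nJ)\le C_m\,n\,e^{vC'\lambda^m n}.$$

Choose m with vC'λᵐ < log(1/λ) and let n → ∞. This is a contradiction. ∎

**Lemma 4.2.** *L is isolated among the fixed points of h in [L,L⁺].*

*Proof.* Suppose not. By (O1), there is an h-fixed leaf N₀ ∈ (L,L⁺) with d_{N₀} < 1 on L. Put Nₙ = FⁿN₀ for n ∈ ℤ.

Since sup d_{N₁} > sup d_{N₀}, the sequence Nₙ increases. As n → +∞ it converges in [L,L⁺] to a leaf N fixed by F and h. Also d_{N_{−m}} ≤ λᵐ for m ≥ 0.

Let X = (N∩{ρ > 0})/⟨h⟩. This is an open subset of the cylinder N/⟨h⟩. It is nonempty because d_N is continuous, finite somewhere, and not identically zero. Since D is compact modulo h, the map F acts freely, properly and cocompactly on X.

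A component X₀ of X is not compact, so its stabilizer is ⟨F^q⟩ for some q ≥ 1. The closed orientable surface X₀/⟨F^q⟩ carries the stable foliation, so it is a torus.

We claim that some y ∈ X has a relatively compact forward orbit in N/⟨h⟩. It suffices to find a nonempty compact set A ⊂ X₀, an integer p ≥ 1 and r > 0 with FᵖA ⊂ W^s_r(A). Indeed, then F^{pn}A ⊂ W^s_{r/(1−λ)}(A) for all n ≥ 0. There are two cases.

- The foliation of the torus has a closed leaf. Its lift to X₀ is not closed, so it is invariant under some Fᵖ. Take A to be a point of this lift.
- There is no closed leaf. By Kneser's theorem [HH], the foliation is the suspension of a circle homeomorphism with irrational rotation number. Every leaf in the cyclic cover X₀ then runs from one end to the other. Take p = q, and let A be a compact essential annulus, whose interior meets every leaf.

This proves the claim.

Fix m ≥ 0. The h-invariant leaves N_{n−m} converge to N, and Fⁿy stays in a compact set modulo h. So the length of the unstable arc from Fⁿy to N_{n−m} tends to zero. But this arc is the Fⁿ-image of the unstable arc from y to N_{−m}. Hence y ∈ N_{−m}, and ρ(y) ≤ λᵐ. As m is arbitrary, this contradicts ρ(y) > 0. ∎

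Let L₁ be the first fixed point of h above L in [L,L⁺]. It is fixed by F. Replacing h by h⁻¹ if necessary, assume that

$$hN>N\quad\text{for all }N\in(L,L_1). \tag{2}$$

A *side* is a closed half-plane of L bounded by a center leaf. When we work with a side, we orient E^s into it.

**Lemma 4.3.** *Let H be a side and A ⊂ H a compact set. Let N be a gap leaf with 0 < d_N(x₁) < ∞ for some x₁ ∈ H. Then there is L' ∈ (L,N) such that d_{L'} < 1 on A∪{x₁} and d_{L'} ≢ 0 on H.*

*Suppose moreover that d_{L'} < 1 on H∩K. Then there is a nontrivial compact unstable arc J, lying over a point x₀ ∈ H with g(x₀) > 0, with the following property. For each y ∈ J, the ray R_y lies over H, in G∩{0 < ρ < 1}, and in a leaf of [L,L'].*

*Proof.* Let L* be the supremum of the leaves of [L,N] that contain H. By (B2), d_{L*} takes only the values 0 and ∞ on H. It is finite at x₁, so it vanishes on H. In particular L* < N, and any L' slightly above L* has the first property.

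Under the additional assumption, (O1) gives d_{L'} < 1 on H. Choose x₀ ∈ H with d_{L'}(x₀) > 0. Let J be a compact subarc of the interior of the unstable arc from x₀ to L'.

Each y ∈ J lies in a leaf of [L,L'], and so does R_y. As long as R_y remains in U, it lies over H by (O3), and therefore satisfies 0 < ρ < 1. Since {0 ≤ ρ ≤ 1} is closed in M̃, the ray never leaves U. ∎

### Proof of Proposition 2.1(a)

Suppose that no center leaf of L is h-invariant. We construct an arc satisfying (1).

Center leaves do not cross. So any two sides are nested, have disjoint interiors, or cover L.

Call a side H *small* if int H and h(int H) are disjoint. By Brouwer's lemma on free discs, int H is then disjoint from hᵏ(int H) for every k ≠ 0.

Two small sides H and H' cannot cover L. Otherwise h(int H) ⊂ int H' and h(int H') ⊂ int H, which gives h²(int H) ⊂ int H. Thus two small sides whose interiors meet are nested.

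**Case 1: g ≢ 0 on some small side H.**

For each small side H', let V(H') be the union of the interiors of all small sides containing H'. This is a nested union. Any two such sets are equal or disjoint, and each is disjoint from its translates by nontrivial powers of h. They are permuted by F and h.

These sets form a locally finite family in L. Indeed, by uniform transversality of E^s and E^c, a side contains a disc of fixed radius near each of its points.

Put V = V(H). For some a > 0, all the sets FʲV with j ≥ 0 meet {g ≥ a}, which is compact modulo h. Hence F^qV = hᵖV for some q ≥ 1 and p ∈ ℤ. By local finiteness, each of V, …, F^{q−1}V meets only finitely many of the sets hᵏK₀. It follows that H∩K is compact and that, for some c,

$$F^jH\cap h^kK_0\ne\emptyset\ \Longrightarrow\ |k|\le c(j+1).$$

Choose x₁ ∈ H with g(x₁) > 0, and a leaf N through a point over x₁ with 0 < ρ < g(x₁). Apply Lemma 4.3 with A = H∩K. The resulting arc satisfies (1), contradicting Lemma 4.1.

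**Case 2: g vanishes on every small side.**

Take a center leaf ℓ through a point where g > 0. Neither side of ℓ is small, so one of them, H, satisfies hH ⊂ H.

Consider H_∞ = ⋂ₖ hᵏH. Each boundary point of H_∞ lies on a center leaf that is a limit of leaves hᵏℓ with k → +∞. Near this limit leaf, H_∞ coincides with one of its sides. The complement of H_∞ is connected, being an increasing union of half-planes. Therefore every component of H_∞ is a side.

The map h permutes these components and, by assumption, preserves none of them. So they are small, and g = 0 on H_∞. The same argument applies to h⁻¹ and the other side of ℓ. Hence, for each compact set A ⊂ {g > 0}, there is k₀ such that

$$h^kA\cap H=\emptyset\ \ (k\le-k_0),\qquad h^kA\subset H\ \ (k\ge k_0). \tag{3}$$

In particular, H∩K ⊂ ⋃_{k≥0} hᵏA₁ for some compact set A₁ ⊂ H.

The h-invariant function d_{L₁} takes a finite positive value at some point. There g > 0, so by (3) we may take this point in H. Apply Lemma 4.3 with N = L₁ and A = A₁.

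By (2), d_{L'}∘h ≤ d_{L'}. So d_{L'} < 1 on H∩K, and hence on H by (O1). We obtain an arc J over a point x₀. It remains to bound the integers k for which FʲR_y meets hᵏD₀, for y ∈ J.

*Lower bound.* The forward orbit of x₀ stays in {g ≥ g(x₀)}. By (O2) and (3), there is an integer c₁ such that Fʲx₀ ∈ h^{−c₁(j+1)}H for all j ≥ 0. By (O3), the whole ray FʲR_y lies over that half-plane. Applying (3) to K₀ gives k > −c₁(j+1) − k₀.

*Upper bound.* By (2), FL' ≤ h^{c₂}L' for some integer c₂ ≥ 0. Hence FʲR_y lies in a leaf of [L, h^{c₂j}L']. Over h^{c₂j}H such a leaf has ρ < 1, so it misses D there. Applying (3) to K₀ gives k < c₂j + k₀.

Thus (1) holds, contradicting Lemma 4.1. ∎

## 5. Holonomy and Gromov hyperbolicity

### Proof of Proposition 2.1(b)

Suppose Λ has trivial holonomy.

**Step 1: a closed center curve far out in an end.** Consider the leaves N ∈ Λ containing a line that is tangent to E^c and invariant under some nontrivial γ ∈ Stab(N). Such a line is properly embedded, since it is periodic and transverse to a foliation of the plane N.

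This set of leaves is Γ-invariant, and it is nonempty by (a). It is also open in Λ. Indeed, nearby leaves of Λ are γ-invariant, and by (B5) the line projects along unstable leaves to a line of the same kind in each of them. By minimality, the set is all of Λ.

The set {g > 0} contains a stable leaf, which is unbounded in L/⟨h⟩. So there are points xₙ ∈ L with g(xₙ) > 0 tending to one end of the cylinder. After passing to a subsequence, choose γₙ ∈ Γ such that γₙxₙ → x and γₙL → N, where x ∈ N ∈ Λ.

Project a periodic center line of N to γₙL and apply γₙ⁻¹. This gives essential closed curves in L/⟨h⟩, tangent to E^c. In the metric of the cylinder, they have bounded diameter and lie at bounded distance from xₙ.

For n large, a lift of such a curve bounds a half-plane H ⊂ {g < 1} that contains the preimage of a neighborhood of this end. In particular g ≢ 0 on H. Replace h by a power that preserves H. Let L⁺ be the value of ν on H, and orient E^s into H.

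**Step 2: stable rays advance uniformly.** Put Q = G∩π⁻¹(H). By (O3), and since ρ < 1 on Q, positive stable rays starting in Q stay in Q. Since F preserves the end, the closure P of Q∖F⁻¹Q is compact modulo h.

We claim that no positive stable ray stays in P. Suppose one does. It lies in some leaf N' ∈ [L,L⁺]. There are points zₙ going to infinity along the ray, and integers kₙ, such that h^{kₙ}zₙ → z ∈ P. By (B3), |kₙ| → ∞.

A subsequence of h^{kₙ}N' therefore converges in [L,L⁺] to an h-fixed leaf N''. All leaves of [L,L⁺] meet u(z), so z ∈ N'' by (B2). The ray R_z stays in P. It is thus relatively compact in the cylinder N''/⟨h⟩, which is impossible. This proves the claim.

By compactness, there is r such that every positive stable ray from Q reaches F⁻¹Q within length r. Applying Fⁿ, each point of FⁿQ is joined to F^{n−1}Q by a stable arc in G of length at most λⁿr. Consequently, each point of FⁿQ is joined to Q by a stable arc in G of length at most r/(1−λ).

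**Step 3: contradiction.** Choose a nontrivial compact unstable arc J ⊂ Q∩{ρ > 0}. For large n we have ρ > 1 on FⁿJ. So the arcs from Step 2 that join FⁿJ to Q pass through D. Hence all the arcs FⁿJ with n ≥ 0 lie in one set that is compact modulo h.

By (O2) and (B3), length(FⁿJ) = O(n). This contradicts the expansion of E^u. ∎

### Proof of Theorem B

We use Candel's uniformization theorem [C] in two forms.

- If all leaves of a compact oriented surface lamination are conformally hyperbolic, it carries a continuous leafwise metric of curvature −1. Every transverse invariant measure then has negative Euler characteristic.
- Such a metric exists whenever there is no transverse invariant measure.

By the second form, and by symmetry between f and f⁻¹, it suffices to exclude a transverse invariant measure μ for the approximating center-stable foliation. View μ as a Γ-invariant measure on 𝓛, finite on compact intervals, and let Σ be its support.

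The set Σ has trivial holonomy. Indeed, suppose γ fixes a leaf and moves a nearby leaf N. Then a neighborhood of N has infinitely many disjoint images inside a compact interval, so N ∉ Σ.

The tangent bundle of the foliation is isomorphic to the trivial bundle E^s⊕E^c. So μ has Euler characteristic zero. By the first form, some leaf N₀ ∈ Σ is not conformally hyperbolic, and its stabilizer is therefore abelian.

Let Λ be a minimal set in the closure of ΓN₀. By trivial holonomy, any two elements fixing a leaf of Λ fix a common translate of N₀, so they commute. Proposition 2.1(b) now forces Λ = 𝓛.

Thus μ has full support. It has no atoms, because there are no compact leaves. A transverse flow parametrized by μ is complete and sends leaves to leaves. It identifies 𝓛 with ℝ, with Γ acting by translations. The kernel of this action is a leaf stabilizer, so it is abelian. Hence Γ is solvable, a contradiction. ∎

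## 6. Proof of Theorem A

We first extend the theorem of Barthelmé and Gogolev [EMP, Theorem 2.3] to non-transitive flows. Self orbit equivalences preserve the direction of orbits.

**Proposition 6.1.** *Let β be a self orbit equivalence of a topological Anosov flow φ on M. Suppose every periodic orbit is preserved by some positive power of β. Then there are k ≥ 1 and a continuous τ: NW(φ) → ℝ such that βᵏ(x) = φ_{τ(x)}(x) on NW(φ).*

We use the standard structure of these flows; see, for example, [BBM]. The orbit space 𝒪 of the lifted flow is a plane with two transverse foliations 𝒪^s and 𝒪^u. A leaf of one meets a leaf of the other at most once. Call a point of 𝒪 *periodic* if it lifts a periodic orbit. Each leaf contains at most one periodic point, and nontrivial deck transformations fix only periodic points.

The set NW(φ) is a finite disjoint union of basic sets B. Periodic orbits are dense in B, and so is B∩W^{ws}(z) for each z ∈ B. Moreover, W^{ws}(B)∩W^{wu}(B) = B. Every weak leaf meets NW(φ).

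*Proof.* After passing to a power of β, it suffices to treat one invariant basic set B. If B is a single periodic orbit, the claim is immediate. Otherwise its lift B̃ ⊂ 𝒪 is closed and has no isolated points.

**Step 1: a fixed open subset of B̃.** Choose a periodic point p ∈ B̃ and an open quadrant at p in which periodic points of B̃ accumulate on p. Choose a nontrivial γ ∈ π₁(M) and a lift T of a positive power of β, both fixing p. After taking powers, they commute and preserve the four half-leaves of p.

Use product coordinates (x,y) ∈ 𝒪^s(p)×𝒪^u(p) near p. We may assume that γ moves points of 𝒪^s(p) away from p. Take a periodic point q = (x,y) ∈ B̃ in the chosen quadrant, so close to p that R = [p,γx]×[p,y] is a compact product rectangle.

For each n ≥ 1, choose mₙ such that Tₙ = Tⁿγ^{mₙ} sends x into [x,γx]. Then Tₙ⁻¹x ∈ [p,x]. One of Tₙ and Tₙ⁻¹ sends y into [p,y], and hence sends q into R.

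By hypothesis, the ⟨T,γ⟩-orbit of any periodic point projects to finitely many closed orbits. So it meets R in a finite set. Comparing two values of n, we obtain a lift S of some βᵏ, with k ≥ 1, that belongs to ⟨T,γ⟩ and fixes q.

The map S acts on [p,x]×[p,y] as a product of increasing homeomorphisms. Every periodic point in this rectangle has a finite S-orbit, so it is fixed. By density, S fixes every point of B̃ in the interior of the rectangle. This set is nonempty by the choice of quadrant.

**Step 2: propagation.** Call z ∈ B̃ *good* if some lift of βᵏ fixes a neighborhood of z in B̃ pointwise. The set of good points is nonempty, open in B̃, and invariant under π₁(M).

Let z be good, with lift S, and let z' ∈ B̃∩𝒪^s(z). If w ∈ B̃ is periodic and close to z', then 𝒪^s(w) meets 𝒪^u(z) at a point of B̃ close to z. So S preserves 𝒪^s(w) and fixes its unique periodic point w. By density, z' is good.

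Each weak stable leaf of a point of B meets B densely. It follows that every point of B̃ is good.

The lift attached to a good point is unique. Indeed, B̃ is locally uncountable, while a nontrivial deck transformation fixes only countably many points of 𝒪. The equation S(x̃) = φ̃_{τ(x̃)}(x̃) therefore defines a continuous, π₁(M)-invariant function τ on the preimage of B in M̃. ∎

### Proof of Theorem A

Suppose first that π₁(M) is virtually solvable. By [EMP, Lemma 3.2], which assumes no recurrence, an iterate of f is a skew-product or a discretized Anosov flow. Its center foliation is W^c, because a center foliation with quasi-isometric action is unique [M]. So the theorem holds in this case.

Now suppose that π₁(M) is not virtually solvable. Pass to a finite regular cover and an iterate so that f is orientable. We use three results, none of whose proofs uses recurrence.

1. There are invariant foliations W^{cs} and W^{cu} whose intersection is W^c [M, Proposition 3.7].
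2. In each lifted leaf of these foliations, the center foliation has Hausdorff leaf space [EMP, Lemma 3.6].
3. If in addition the leaves are Gromov hyperbolic, then center leaves are uniform quasigeodesics in them [FP2, §11]. Consequently W^c is the orbit foliation of a topological Anosov flow with weak foliations W^{cs} and W^{cu} ([BFP, Theorem D]; see [EMP, §§3.1–3.2]).

Theorem B supplies the hypothesis in item 3.

A homeomorphism preserving each of the two weak foliations preserves the direction of the flow, since this is the direction in which orbits in a weak stable leaf are asymptotic. So the unit-speed flow descends to a topological Anosov flow φ on M, and f is a self orbit equivalence of φ.

By quasi-isometry, the iterates of a periodic orbit under f have bounded length. There are only finitely many periodic orbits of bounded length, so Proposition 6.1 applies. It gives fᵏ = φ_τ on NW(φ). Every weak leaf meets NW(φ), so every weak leaf is preserved by fᵏ. ∎

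**Recovering the theorem of [EMP].** Suppose alternative 2 holds with NW(φ) ≠ M. Then φ has no dense orbit. It also has a proper attracting basic set. This is a compact fᵏ-invariant union of center-unstable leaves, hence an attractor for fᵏ, so f is not chain-recurrent.

Under either hypothesis of [EMP] we therefore have NW(φ) = M. Then fᵏ moves points a bounded distance along center leaves, so it is a discretized Anosov flow by [M, Proposition 3.3].

## 7. Proof of Theorem C

By Theorem B, the two approximating foliations have Gromov hyperbolic leaves. Let 𝒢 be their intersection. By [FP3, Theorem B], one of the following holds.

1. 𝒢 has a generalized Reeb surface.
2. Each of the two foliations has a nonempty closed sublamination of *bubble leaves*. These are leaves in whose universal cover all rays of 𝒢 converge to one and the same ideal point.
3. The lifted leaves of 𝒢 are uniform quasigeodesics in the leaves of both foliations.

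Fenley and Potrie show that partial hyperbolicity excludes alternative 1. Alternative 3 implies that f is a collapsed Anosov flow [BFP]. As stated in [FP3, §1.1], their proof uses chain recurrence only to obtain Gromov hyperbolicity and minimality of the two foliations. So it remains to exclude alternative 2 when one of the foliations is not minimal. Replacing f by f⁻¹ if necessary, assume this is the center-stable one.

In that case there is a minimal set Λ ≠ 𝓛 consisting of bubble leaves. In Candel's metric, the stabilizer of such a leaf is a torsion-free Fuchsian group fixing an ideal point, so it is abelian.

By Proposition 2.1(a), some L ∈ Λ contains a center leaf ℓ invariant under a nontrivial h ∈ Stab(L). The leafwise injectivity radius is bounded below, so h acts as a hyperbolic isometry. Thus ℓ has two distinct ideal endpoints.

Identify L with its approximating leaf. Then ℓ lies at bounded leafwise distance from a lifted leaf of 𝒢 [HP, §2]. That leaf also has two distinct ideal endpoints, contradicting the bubble property. ∎
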